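\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Sch}{\mathcal S}

\title{On Plane Rotations and the Complete Integrability of First Order Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Beals and Sattinger that the
isospectral flows of an $n\times n$ first order operator are completely
integrable. The scattering matrix is written as a product of complex plane
rotations, whose parameters are shown to be action-angle variables. No Poisson
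bracket of matrix entries has to be computed. The variables are real on $SU(n)$
for every $n$, so the three-wave interaction needs no separate construction.
\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian system on a manifold of dimension $2N$ is completely integrable
when it has $N$ independent integrals in involution. For an evolution equation,
infinitely many commuting integrals do not settle the question, because some may
still be missing. The decisive step is to find action-angle variables, and the
natural place to look for them is the space of scattering data. They were found
there by Zakharov and Faddeev \cite{ZF} for the KdV equation, by Zakharov and
Manakov \cite{ZM} for the nonlinear Schr\"odinger equation, and by Manakov
\cite{Ma} for the three-wave interaction.

Beals and Sattinger \cite{BS} treated the general $n\times n$ operator
\begin{equation}\label{op}
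\frac{d}{dx}-zJ-Q(x).
\end{equation}
At each value of the spectral parameter its scattering data have $n^2-n$
components, while its hierarchies provide only $n-1$ commuting flows. They
proved that these flows belong to a commuting family of $(n^2-n)/2$ pointwise
flows, by constructing action-angle variables which are functions of the
scattering matrix. Their proof first puts a $2$-form on $GL(n)$ in Darboux form
by means of minors. It then constructs a symplectic foliation and finds its
Poisson bracket by examining cases up to $n=4$. This bracket is matched with the
local part of a distribution-valued bracket on scattering matrices, and the
nonlocal part is shown to cancel. The resulting variables are not real on
$SU(n)$ when $n>2$. Real ones are obtained for $n=3$ by a further construction
with elliptic integrals.

In this paper we prove the same theorem with different variables. We factor the
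scattering matrix as
\[
s=h\,g_1g_2\cdots g_N\,h,\qquad N=(n^2-n)/2,
\]
where $h$ is diagonal and each $g_\nu$ is a complex rotation of one coordinate
plane. A single induction shows that the $2$-form is the sum of $N$ terms, one
for each rotation. It also shows that the rotations may be prescribed freely
near given data, and that $h$ is then determined by the action variables. The
Poisson brackets, the pointwise nature of the flows, and the Hamiltonians can
therefore be read off, and the later stages of the proof in \cite{BS} are not
needed. A unitary matrix has unitary factors, so the real case comes with the
complex one.

The factorization is not new. For unitary matrices it goes back to Hurwitz
\cite{Hu}, and it is computed by the elimination method of Givens \cite{Gi}.
Soibelman \cite{So} and Lu \cite{Lu} used it to split the symplectic leaves of a
compact Poisson--Lie group into two-dimensional factors; see also \cite{CP}. The
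bracket of \cite{BS} is a translate of a Poisson--Lie bracket, as is noted there
following Lu, and on $SU(n)$ our formula \eqref{form} corresponds to Lu's formula
for the symplectic form on a Schubert cell. Pickrell \cite{Pi} studied the
complex factorization. He proved that it is birational, using the inverse
transpose, and found the triangular factors by an induction similar to ours. The
pairing $(A|B)$ of section 4 and its cocycle identity are familiar from the
Polyakov--Wiegmann formula; we use them as Mellit \cite{Me} does on Bruhat
cells. The chain of orderings in section 4 already appears in \cite{BS}. Our
contribution is to use these coordinates on scattering data, and to obtain the
whole theorem from one direct computation. None of the results listed in this
paragraph is assumed.

Section 2 recalls the scattering theory and states the results. The
factorization is obtained in section 3 and the $2$-form is computed in section
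4. The main theorems are proved in section 5, and the unitary case is settled in
section 6. In section 7 we remove the restriction $J+J^*=0$.

\section{Scattering data; statement of results}

Until section 7 we assume that $J=\diag(i\lambda_1,\dots,i\lambda_n)$ with real
$\lambda_1>\dots>\lambda_n$. The potentials $Q$ are the off-diagonal matrices
with entries in the Schwartz class $\Sch$. They carry the symplectic form
\begin{equation}\label{OP}
\Omega_P=\tfrac12\int_\R\tr[\,dQ\wedge(\ad J)^{-1}dQ\,]\,dx .
\end{equation}
For real $\xi$ let $\psi$ solve $\psi'=(\xi J+Q)\psi$, with $e^{-x\xi J}\psi\to1$
as $x\to-\infty$. The limit of $e^{-x\xi J}\psi$ as $x\to+\infty$ is the
\emph{scattering matrix} $s(\xi)$.

Let $GL_*$ be the set of $a\in GL(n)=GL(n,\C)$ which have both factorizations
\[
a=a_+v_+^{-1}=a_-v_-^{-1},
\]
where $a_+,v_-$ are upper triangular, $a_-,v_+$ are lower triangular, and
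$v_\pm$ are unipotent. On $GL_*$ put $\delta_\pm=\diag a_\pm$,
$\Delta=\delta_-^{-1}\delta_+$, and
\begin{equation}\label{Om}
\Omega=\tr[\,(dv_+\,v_+^{-1}-dv_-\,v_-^{-1})\wedge a^{-1}da\,].
\end{equation}

The space $SD$ of (purely continuous) \emph{scattering data} consists of the
smooth maps $s:\R\to SL(n)\cap GL_*$ for which $v_\pm-1$ and a branch of
$\log\Delta$ have entries in $\Sch$, and
\begin{equation}\label{RH}
\delta_\pm=\exp\bigl(K\log\Delta\pm\tfrac12\log\Delta\bigr),\qquad
Kf(\xi)=\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\R\frac{f(\eta)}{\eta-\xi}\,d\eta .
\end{equation}
Condition \eqref{RH} is Plemelj's form of the requirement that $\delta_\pm$ be
the boundary values of an invertible holomorphic function on $\C\setminus\R$
which tends to $1$ at infinity. For $f\in\Sch$, the function $Kf$ is smooth and
tends to $0$ at infinity with all its derivatives.

Write $a_\pm=\delta_\pm t_\pm$. Then $v_-^{-1}v_+=t_-^{-1}\Delta t_+$, so $t_\pm$
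and $\Delta$ are rational functions of $(v_+,v_-)$, and $s$ is recovered from
\eqref{RH} as
\begin{equation}\label{rec}
s=\delta_+t_+v_+^{-1}.
\end{equation}
Thus $s\mapsto(v_+-1,v_--1)$ identifies $SD$ with an open subset of
$\Sch(\R;\C^{2N})$. This defines its topology and its tangent vectors. The
following standard facts form the background of the theorem, here as in
\cite{BS}.

\begin{theorem}[\cite{Sh}, \cite{BC1}, \cite{BC2}, \cite{BC3}]
The map $Q\mapsto s$ is a diffeomorphism from a neighborhood of $0$ onto a
neighborhood of $1$ in $SD$, and extends to a bijection between an open set of
potentials and a dense open subset of $SD$. It carries $\Omega_P$ to
\begin{equation}\label{OS}
\Omega_S=-\frac1{4\pi i}\int_\R\Omega(s(\xi))\,d\xi .
\end{equation}
It carries the flows of the isospectral hierarchies of \eqref{op} to the flows
\begin{equation}\label{flow}
\dot s(\xi)=\xi^m[\mu,s(\xi)],\qquad m=0,1,2,\dots,
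\end{equation}
where $\mu=\diag(\mu_1,\dots,\mu_n)$ is constant and traceless.
\end{theorem}

The sign in \eqref{OS} is the one found by linearizing \eqref{OP} at $Q=0$. The
opposite sign is printed in \cite{BS}; to adopt it, replace $q_\nu$ by $-q_\nu$
in Theorem \ref{main}.

The Hamiltonian vector field of a functional $F$ is defined by
$\Omega_S(X_F,\cdot)=-dF$, and the Poisson bracket by $\{F,F'\}=X_FF'$. For a
function $f$ of a matrix and a real test function $u$, put
$f[u]=\int f(s(\xi))u(\xi)\,d\xi$. The distribution $\{f_\xi,g_\eta\}$ is defined
by
\[
\{f[u],g[w]\}=\iint\{f_\xi,g_\eta\}\,u(\xi)w(\eta)\,d\xi\,d\eta .
\]

We number the pairs $(j,k)$, $1\le j<k\le n$, by $\nu=1,\dots,N$ in
lexicographic order. \emph{The letters $j,k$ will always denote the pair with
number $\nu$.} For a set $G$ of matrices, $SD(G)$ denotes the set of $s\in SD$
with $s(\R)\subset G$. The next two theorems are Theorems 3.7 and 3.8 of
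\cite{BS}; on the word ``open'' in the former, see Remark \ref{open}.

\begin{theorem}\label{main}
There are Zariski open sets $G'\subset G\subset GL(n)$, which meet $SL(n)$ in
dense subsets, and holomorphic functions $p_\nu,q_\nu$ on $G'$, $1\le\nu\le N$,
each a constant multiple of the logarithm of a rational function, with the
following properties.
\begin{enumerate}
\item[(a)] $SD(G')$ is dense in $SD$, and $s\mapsto(p_\nu\circ s,q_\nu\circ s)$
maps it injectively into $C^\infty(\R;\C^{2N})$. This map is the polar form of a
diffeomorphism from the dense open set $SD(G)$ onto an open subset of
$\Sch(\R;\C^{2N})$.
\item[(b)] $\Omega_S=\sum_\nu\int_\R d(p_\nu\circ s)\wedge d(q_\nu\circ s)\,d\xi$.
\item[(c)] $\{p_{\nu,\xi},p_{\nu',\eta}\}=\{q_{\nu,\xi},q_{\nu',\eta}\}=0$ and
$\{p_{\nu,\xi},q_{\nu',\eta}\}=\delta_{\nu\nu'}\,\delta(\xi-\eta)$.
\item[(d)] For every $f\in C^\infty(SL(n))$, the distribution
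$\{p_{\nu,\xi},f_\eta\}$ is supported on $\xi=\eta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ham}
The Hamiltonian of the flow \eqref{flow} is
\[
\sum_\nu i(\mu_j-\mu_k)\int_\R\xi^m\,p_\nu(s(\xi))\,d\xi .
\]
\end{theorem}

The reduction $Q+Q^*=0$ corresponds to data with values in $SU(n)$, and for
$n=3$ it gives the three-wave interaction. That case of the next theorem
contains Theorem 3.9 of \cite{BS}.

\begin{theorem}\label{real}
For every $n$, the functions $p_\nu,q_\nu$ are real on $SU(n)\cap G'$, and
Theorems \ref{main} and \ref{ham} hold on the real manifold $SD(SU(n))$, with
$\mu+\mu^*=0$. The diffeomorphism in {\rm(a)} is defined on all of this manifold
and identifies it with $\Sch(\R;\C^N)$.
\end{theorem}

\section{A factorization in $GL(n)$}

Let $g_\nu$ be a matrix which differs from the identity only in the $2\times2$
block with indices $j,k$, where it equals
\[
c_\nu\begin{pmatrix}1&x_\nu\\ y_\nu&1\end{pmatrix},\qquad
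c_\nu^2(1-x_\nu y_\nu)=1 .
\]
Conjugation by a diagonal matrix multiplies $x_\nu$ and $y_\nu$ by reciprocal
factors. The automorphism $a\mapsto\check a=(a^t)^{-1}$ replaces $(x_\nu,y_\nu)$
by $(-y_\nu,-x_\nu)$. Neither changes $c_\nu$.

\begin{lemma}\label{fact}
The matrices
\begin{equation}\label{prod}
a=h\,g_1\cdots g_N\,h,\qquad h\text{ diagonal and invertible},
\end{equation}
form a Zariski open set $G\subset GL(n)$, which contains $1$ and is stable under
multiplication by invertible diagonal matrices. The parameters
$h,c_\nu,x_\nu,y_\nu$ are holomorphic functions on a finite unramified covering
of $G$. The functions $x_\nu y_\nu$ and $y_\nu^4$ are rational, and
$x_\nu=y_\nu=0$ when $a$ is diagonal.
\end{lemma}

\begin{proof}
It is equivalent to find a factorization $a=g_1\cdots g_Nh^2$, and then to
replace each $g_\nu$ by $h^{-1}g_\nu h$. Given such a factorization, put
$b=g_\nu\cdots g_Nh^2$. The vector $g_{\nu+1}\cdots g_Nh^2e_j$ is a combination
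of $e_j,e_{k+1},\dots,e_n$ in which $e_j$ has a nonzero coefficient. Applying
$g_\nu$, and arguing in the same way for $\check b$, we find
\begin{equation}\label{elim}
y_\nu=b_{kj}/b_{jj},\qquad x_\nu=-\check b_{kj}/\check b_{jj}.
\end{equation}

Conversely, start from $b=a$. For $\nu=1,\dots,N$ in turn, define $g_\nu$ by
\eqref{elim} and a choice of $c_\nu$, and replace $b$ by $g_\nu^{-1}b$. This is
possible as long as $b_{jj}\check b_{jj}\ne0$ and $x_\nu y_\nu\ne1$. Each step
annihilates the $(k,j)$ entry of both $b$ and $\check b$, and keeps the zeros
already made. At the end $b$ and $\check b$ are both upper triangular, so $b$ is
a diagonal matrix $h^2$. Thus $G$ is the set on which this elimination succeeds.

Multiplying $b$ by a diagonal matrix, on either side, at most conjugates the
later $g_\nu$ by that matrix. It affects neither the success of the elimination
nor the products $x_\nu y_\nu$. In particular, for these two purposes we may omit
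the factors $c_\nu$, and the process is then rational. So $G$ is Zariski open and
$x_\nu y_\nu$ is rational. The only choices made are the square roots $c_\nu$ and
$h$ of nonvanishing functions. Other choices multiply $y_\nu$ by a fourth root of
unity, so the algebraic function $y_\nu^4$ is single-valued, hence rational. The
last assertion is clear from \eqref{elim}.
\end{proof}

Let $G'$ be the subset of $G$ where no $x_\nu y_\nu$ vanishes. It is nonempty,
Zariski open, and stable under multiplication by invertible diagonal matrices.
Our variables are
\begin{equation}\label{pq}
p_\nu=\frac1{2\pi}\log(1-x_\nu y_\nu),\qquad
q_\nu=\frac1{2i}\log\Bigl(-\frac{y_\nu}{x_\nu}\Bigr).
\end{equation}
Both $e^{2\pi p_\nu}$ and $e^{4iq_\nu}=y_\nu^4/(x_\nu y_\nu)^2$ are rational. In
polar form,
\begin{equation}\label{polar}
x_\nu=-\rho_\nu e^{-iq_\nu},\qquad y_\nu=\rho_\nu e^{iq_\nu},\qquad
\rho_\nu^2=e^{2\pi p_\nu}-1 .
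\end{equation}

\section{Diagonalization of the $2$-form}

Let $D_\nu$ be the diagonal matrix with $c_\nu$ in place $j$, $c_\nu^{-1}$ in
place $k$, and $1$ elsewhere. Put $D=D_1\cdots D_N$.

\begin{proposition}\label{key}
The matrix \eqref{prod} belongs to $GL_*$, with $\delta_\pm=h^2D^{\mp1}$, and
\begin{equation}\label{form}
\Omega=2\sum_\nu\frac{dx_\nu\wedge dy_\nu}{1-x_\nu y_\nu}
=-4\pi i\sum_\nu dp_\nu\wedge dq_\nu .
\end{equation}
\end{proposition}

\begin{proof}
For invertible matrix functions put $(A|B)=\tr(A^{-1}dA\wedge dB\,B^{-1})$.
Substituting $a^{-1}da=v_\pm(a_\pm^{-1}da_\pm-v_\pm^{-1}dv_\pm)v_\pm^{-1}$ in
\eqref{Om} gives
\begin{equation}\label{split}
\Omega=(a_+|v_+^{-1})-(a_-|v_-^{-1}).
\end{equation}
The Leibniz rule gives $(A|B)+(AB|C)=(A|BC)+(B|C)$. Two applications of this
identity give
\begin{equation}\label{pent}
(AB|CE)+(A|B)+(C|E)-(B|C)=(A|BC)+(ABC|E),
\end{equation}
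where the right side depends on $B$ and $C$ only through $BC$. Moreover
\begin{equation}\label{tri}
(A|B)=(\diag A|\diag B)
\end{equation}
whenever $A$ and $B$ are upper triangular for a common ordering of the indices.
This vanishes if either matrix is unipotent, and changes sign if they are
interchanged.

Start from the ordering $n,\dots,2,1$. Move $1$ to the front, one place at a
time, then move $2$ to the second place, and so on. Step $\nu$ exchanges the
neighbors $k$ and $j$. Let $T_\nu$ be the group of matrices which are upper
triangular for the ordering reached after $\nu$ steps. Then $T_0$ is the lower
and $T_N$ the upper triangular group. The groups $T_{\nu-1}$ and $T_\nu$ differ
only in that the first allows a $(k,j)$ entry and the second a $(j,k)$ entry. In
terms of matrix units,
\[
g_\nu=\ell u,\qquad \ell=D_\nu+c_\nu y_\nu e_{kj}\in T_{\nu-1},\qquad
u=1+x_\nu e_{jk}\in T_\nu .
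\]
Since $(\ell^{-1}d\ell)_{kj}=c_\nu^2\,dy_\nu$, we have
$(\ell|u)=c_\nu^2\,dy_\nu\wedge dx_\nu$.

We claim that $b_\nu=hg_1\cdots g_\nu$ factors as $L_\nu U_\nu$, where
$L_\nu\in T_0$ has diagonal $hD_1\cdots D_\nu$ and $U_\nu\in T_\nu$ is unipotent.
Take $L_0=h$, $U_0=1$, and suppose that $b_{\nu-1}=LU$ has been so factored. The
matrix $U\ell$ lies in $T_{\nu-1}$ and has diagonal $D_\nu$. Let $\ell'$ consist
of its diagonal and its $(k,j)$ entry. Then
\[
U\ell=\ell'U',\qquad \ell'\in T_0\cap T_{\nu-1},
\]
where $U'\in T_{\nu-1}$ is unipotent and has no $(k,j)$ entry, so that
$U'\in T_\nu$. We may therefore take $L_\nu=L\ell'$ and $U_\nu=U'u$, which proves
the claim.

Now apply \eqref{pent} to $(L,U,\ell,u)$ and to $(L,\ell',U',u)$. The right sides
agree, and $(U|\ell)=(\ell'|U')=(U'|u)=0$ by \eqref{tri}. Hence
\[
(L_\nu|U_\nu)-(L_{\nu-1}|U_{\nu-1})
=c_\nu^2\,dy_\nu\wedge dx_\nu+(b_{\nu-1}|g_\nu)-(hD_1\cdots D_{\nu-1}|D_\nu).
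\]
The last factor of $a=b_Nh$ is treated in the same way, with $\ell=\ell'=h$ and
$u=1$. It gives $a_-=L_Nh$ and $v_-^{-1}=h^{-1}U_Nh$, so $\delta_-=h^2D$, and it
contributes $(b_N|h)-(hD|h)$. When the contributions are added, the terms
$(h|D)$ and $(hD|h)=(D|h)$ cancel, and we obtain
\begin{align*}
(a_-|v_-^{-1})&=\sum_\nu c_\nu^2\,dy_\nu\wedge dx_\nu+W,\\
W&=\sum_\nu(b_{\nu-1}|g_\nu)+(b_N|h)-\sum_\nu(D_1\cdots D_{\nu-1}|D_\nu).
\end{align*}

Finally we apply this result to $\check a$, whose parameters are
$h^{-1},c_\nu,-y_\nu,-x_\nu$. The automorphism $a\mapsto\check a$ exchanges upper
and lower triangular matrices. So $a_+$ and $v_+$ exist, and
$\delta_+^{-1}=h^{-2}D$. The form $W$ is unchanged, because
$(\check A|\check B)=(A|B)$ and the $D_\nu$ depend only on the $c_\nu$. Thus
\[
(a_+|v_+^{-1})=\sum_\nu c_\nu^2\,dx_\nu\wedge dy_\nu+W .
\]
Subtraction in \eqref{split} gives the first equality in \eqref{form}. The second
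follows on $G'$ from \eqref{polar}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{ham}: action-angle variables}

For $s\in SD(G)$ we continue the parameters of $s(\xi)$ along $\R$, starting from
$h=1$, $c_\nu=1$, $p_\nu=0$ at $\xi=-\infty$. We regard them as functions of
$\xi$. Proposition \ref{key} gives $\Delta=D^{-2}$ and $h^4=\delta_+\delta_-$, so
by \eqref{RH}
\begin{equation}\label{h}
c_\nu=e^{-\pi p_\nu},\qquad
\log\Delta=2\pi\sum_\nu p_\nu(e_{jj}-e_{kk}),\qquad
h=\exp\bigl(\tfrac12K\log\Delta\bigr).
\end{equation}
In particular, \emph{the functions $p_\nu$ alone determine $h$}.

\begin{lemma}\label{chart}
$SD(G)$ is open and $SD(G')$ is dense in $SD$. The map $s\mapsto(x_\nu,y_\nu)$ is
a diffeomorphism of $SD(G)$ onto an open subset of $\Sch(\R;\C^{2N})$.
\end{lemma}

\begin{proof}
Put $\gamma=(v_+-1,v_--1)$. The factor $\delta_+$ in \eqref{rec} does not affect
membership in $G$ or $G'$. So $s\in SD(G)$, or $s\in SD(G')$, means that the
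curve $\gamma$ avoids a certain proper algebraic subset $Y$, or $Y'$, of
$\C^{2N}$. The first condition is open, because $\gamma$ tends to $0\notin Y$ at
infinity. Let $\varepsilon$ be a positive Schwartz function. The vectors $w$ for
which $\gamma+\varepsilon w$ meets $Y'$ form a smooth image of $\R\times Y'$.
This set has real dimension less than $4N$, so its image has measure zero, and
density follows.

For $s\in SD(G)$, the off-diagonal entries are in $\Sch$, all derivatives of $s$
are bounded, and $s\to1$ at infinity. Since $x_\nu,y_\nu$ vanish on diagonal
matrices, they too are in $\Sch$. They determine $s$ by \eqref{pq}, \eqref{h},
and \eqref{prod}.

Conversely, take $x_\nu,y_\nu\in\Sch$ such that $1-x_\nu y_\nu$ never vanishes
and the sum in \eqref{h} tends to $0$ at $+\infty$. These conditions are open,
because $p_\nu(+\infty)$ is $i$ times a winding number. Define $s$ by \eqref{h}
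and \eqref{prod}. Then $\det s=1$, and \eqref{RH} holds by Proposition
\ref{key}. The $v_\pm$ are holomorphic functions of the parameters and equal $1$
when all $x_\nu,y_\nu$ vanish, so $v_\pm-1$ have entries in $\Sch$. Hence
$s\in SD(G)$. Both maps are smooth, being composed of pointwise holomorphic maps
and the linear operator $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $s\in SD(G')$, let $\rho_\nu$ be the continuous square root of
$e^{2\pi p_\nu}-1$ which takes the principal value at $\xi=0$. Choose a
continuous branch of $q_\nu$ so that \eqref{polar} holds. Then $p_\nu,q_\nu$
determine $x_\nu,y_\nu$, and (a) follows from Lemma \ref{chart}. Part (b) follows
from \eqref{OS} and \eqref{form}.

Let $u$ be a test function. Consider the two variations
\begin{equation}\label{var}
\dot q_\nu=u\qquad\text{and}\qquad\dot p_\nu=-u,
\end{equation}
in each of which the other $2N-1$ coordinates are fixed. They change $x_\nu$ and
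$y_\nu$ by test functions, so they are tangent vectors to $SD$ by Lemma
\ref{chart}. By (b) they are the Hamiltonian vector fields of $p_\nu[u]$ and
$q_\nu[u]$ respectively. This proves (c).

The first variation fixes all the actions, so by \eqref{h} it fixes $h$ and all
the $c$'s. It is therefore $\dot s(\xi)=u(\xi)V_\nu(s(\xi))$, where $V_\nu$ is
the vector field $i(y_\nu\,\partial/\partial y_\nu-x_\nu\,\partial/\partial x_\nu)$
on $G$. Hence
\[
\{p_{\nu,\xi},f_\eta\}=(V_\nu f)(s(\xi))\,\delta(\xi-\eta),
\]
which proves (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ham}]
The flow \eqref{flow} conjugates each factor of \eqref{prod} by
$\exp(t\xi^m\mu)$. Therefore
\[
\dot p_\nu=0,\qquad\dot q_\nu=i(\mu_j-\mu_k)\xi^m,
\]
and by (b) its Hamiltonian is the stated sum. If a winding number is nonzero,
the individual integrals are understood with the constant $p_\nu(+\infty)$
subtracted on $\xi>0$. These constants are locally independent of $s$. By
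\eqref{h} they cancel in the sum, which in every case equals the convergent
integral $\frac{i}{2\pi}\int\xi^m\tr(\mu\log\Delta)\,d\xi$.
\end{proof}

\begin{remark}\label{open}
In \cite[(3.21)]{BS} the map $s\mapsto(p_\nu\circ s,q_\nu\circ s)$ is said to be
defined on a dense \emph{open} set. In the Schwartz topology this cannot hold
literally for any choice of the variables. Every nonempty open set contains data
with $\gamma$ of compact support, and then $s(\xi)$ is diagonal for large $\xi$.
The flow $\dot s=[\mu,s]$ fixes a diagonal matrix, but it must translate some
$q_\nu$ at a nonzero constant rate. So the angles are singular there, as polar
angles are at the origin. For this reason (a) asserts openness for the domain of
$(x_\nu,y_\nu)$. The literal statement does hold in the Whitney topology on the
curves $\gamma$. In that topology $SD(G')$ is open because $Y'$ is closed, and it
is dense because $\varepsilon$ was arbitrary in the proof of Lemma \ref{chart}.
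\end{remark}

\section{Real coordinates on $SU(n)$}

\begin{proof}[Proof of Theorem \ref{real}]
If $b$ is unitary then $\check b=\bar b$, and \eqref{elim} gives
$x_\nu=-\bar y_\nu$. Then $c_\nu$ is real and $g_\nu$ is unitary, so the next
matrix $b$ is unitary as well. It follows that for $a\in U(n)\cap G$ all the
factors in \eqref{prod} are unitary, and the variables
\[
p_\nu=\frac1{2\pi}\log(1+|y_\nu|^2),\qquad q_\nu=\arg y_\nu
\]
are real.

The $j$-th leading principal minor of such an $a$ is that of $\delta_-=h^2D$. Its
modulus is a product of numbers $|c_{\nu'}|\le1$, one of which is $|c_\nu|$. So
the parameters stay in a compact set while the leading minors stay away from
$0$, and $U(n)\cap G$ is closed in $U(n)\cap GL_*$. It is also dense, since $G$
is Zariski open and contains $1$. Thus $U(n)\cap GL_*\subset G$, and
$SD(SU(n))\subset SD(G)$.

Conversely, take any $y_\nu\in\Sch$ and put $x_\nu=-\bar y_\nu$. Then the $p_\nu$
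are real and belong to $\Sch$, so $K\log\Delta$ is imaginary and $h$ is unitary.
Hence the chart of Lemma \ref{chart} identifies $SD(SU(n))$ with
$\Sch(\R;\C^N)$. The data with nowhere vanishing $y_\nu$ are dense, by the
perturbation argument of that lemma. The variations \eqref{var}, and the flows
\eqref{flow} with $\mu+\mu^*=0$, preserve the relation $x_\nu=-\bar y_\nu$. So
the conclusions of section 5 restrict to this manifold.
\end{proof}

\begin{example}
For the three-wave interaction, label the variables by their pairs. The first
column and the last row of $s=hg_{12}g_{13}g_{23}h$ give
\begin{align*}
2\pi p_{12}&=\log\frac{1-|s_{31}|^2}{|s_{11}|^2},
 & q_{12}&=\arg s_{21}+\tfrac12\arg s_{33},\\
2\pi p_{13}&=\log\frac1{1-|s_{31}|^2},
 & q_{13}&=\arg s_{31}-\tfrac12\arg(s_{11}s_{33}),\\
2\pi p_{23}&=\log\frac{1-|s_{31}|^2}{|s_{33}|^2},
 & q_{23}&=\arg s_{32}+\tfrac12\arg s_{11}.
\end{align*}
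The integral added to $|s_{11}|^2$ and $|s_{33}|^2$ is $|s_{31}|^2$. In \cite{BS}
it is $|s_{22}|^2$, and that choice leads to elliptic integrals.
\end{example}

\section{General $J$ with distinct eigenvalues}

Now let the $\lambda_l$ be any distinct complex numbers. The continuous data are
then defined on a finite union $\Sigma$ of rays from the origin. We quote the
following description from \cite{BC1} and \cite{BC3}; compare
\cite[section 8]{BS}.

On each ray, after a permutation of the indices, $s(\xi)$ is block diagonal with
blocks in $GL_*$. The $\delta_\pm$ are the boundary values of a diagonal function
which is holomorphic off $\Sigma$, is bounded together with its inverse, and
tends to $1$ at infinity. By Liouville's theorem they are determined by
$\Delta$. The functions $v_\pm-1$ are smooth on each closed ray and decrease
rapidly. Apart from open conditions, they are constrained only through their
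Taylor series at the origin. This constraint is preserved under simultaneous
conjugation by an invertible diagonal function holomorphic near the origin. The
form $\Omega_S$ is a constant multiple of $\int_\Sigma\Omega\,d\xi$, and the
flows are again \eqref{flow}.

Let $\nu$ now denote a ray together with a pair of indices from one of its
blocks. Define $p_\nu,q_\nu$ on that ray by applying \eqref{pq} to the block,
with the branches of $h,c_\nu,p_\nu$ fixed at infinity.

\begin{theorem}
The data whose blocks lie in $G'$ for all $\xi\ne0$ are dense, and are determined
by the functions $p_\nu,q_\nu$. After the $p_\nu$ are multiplied by a constant,
Theorem \ref{main}\,{\rm(b)--(d)} and Theorem \ref{ham} hold for these data. Here
integrals are taken over the ray of $\nu$, sums are taken under the integral
sign, and test functions are supported away from the origin.
\end{theorem}

\begin{proof}
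Density is proved as in Lemma \ref{chart}, with $\varepsilon$ vanishing to
infinite order at the origin. Lemma \ref{fact} and Proposition \ref{key} apply to
each block, since they were proved for $GL(n)$. So the $p_\nu$ determine
$\Delta$, hence $\delta_\pm$, hence $h$. The proofs in section 5 can now be
repeated, once we know that the variations \eqref{var} are tangent to the space
of data. The first keeps $\delta_\pm$ fixed and changes $v_\pm$ only on the
support of $u$. The second changes $\log\Delta$ by a test function, whose Cauchy
integral $\phi$ is holomorphic near the origin. Off the support of $u$ it
therefore replaces $s$ by $e^{\phi/2}se^{\phi/2}$, and $v_\pm$ by
$e^{-\phi/2}v_\pm e^{\phi/2}$. In both cases the constraint at the origin is
preserved.
\end{proof}

\end{document}
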